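\documentclass[showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical velocity and glassy fraction of moving binary Bose-Einstein condensates\\ in a weak random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the nonlinear Gross-Pitaevskii equations of a three-dimensional symmetric Bose mixture flowing through a bounded random potential of small amplitude $\epsilon$, in a box of side $L$.
The velocity is not assumed to be small.
We prove that the largest local speed is asymptotically an explicit function of $\epsilon\ln\ln L$, fixed by rare funnels that focus the flow.
For repulsive interspecies coupling this gives the critical velocity of locally stable flow in closed form, with no adjustable constant.
At all lower velocities we obtain the glassy fraction, the current and the equation of state, with a remainder of order $\epsilon^3$ that does not grow with the volume.
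For short-range disorder the glassy fraction increases as $(1-v^2/c^2)^{-1/2}$, contrary to an earlier prediction that it decreases linearly.
\end{abstract}

\maketitle

Two-component Bose-Einstein condensates (BECs) are now a standard experimental setting for coupled superfluids \cite{Hall,Cab}.
A miscible mixture carries a density sound and a spin sound, and both take part in the stability of its flow \cite{Law,Yuk}.

A weak random potential deforms a condensate and transfers part of it to a glassy component, as Huang and Meng showed \cite{HM,GPS}.
This calculation was extended to mixtures at rest in Ref.~\cite{BB}.
Boudjem\^aa \cite{Src} then considered a symmetric mixture moving with a small velocity $v$.
He reported corrections linear in $v$ that lower the glassy fraction, the depletion and the chemical potential.

More is known for a single moving component.
In one dimension the critical velocity is set by the extreme values of the potential \cite{Albert}.
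Haga \cite{Haga} found a size-dependent critical velocity in two dimensions within a Hartree-Fock-Bogoliubov approximation.
Haga and Ueda \cite{HU} computed the linear response of the flow to the disorder at any subsonic velocity, and asked whether the critical velocity survives the thermodynamic limit.
The higher-dimensional treatments are approximate and come with no error estimate.
In a different setting, Machta and Guyer \cite{MG,Redner} argued that the largest current in a random resistor network grows as a power of $\ln L$ because of funnel-shaped defects.

In this letter we control the full nonlinear Gross-Pitaevskii equations (GPE) of the moving mixture in three dimensions.
We prove that funnels determine the largest local speed, and we compute their effect exactly in the limit of weak disorder.
The focusing changes the density and the sound velocities by finite amounts, so the result is nonperturbative.
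It yields an explicit size-dependent critical velocity.
It also establishes the second-order formulas for the glassy fraction, the current and the equation of state (EoS) up to that velocity, and these correct Ref.~\cite{Src}.

We set $\hbar=m=1$ and work in a periodic cube of integer side $L$.
The stationary GPE are
\begin{equation}\label{GP}
\mu_j\psi_j=\Big(-\tfrac12\nabla^2+U+g|\psi_j|^2+g_{12}|\psi_{3-j}|^2\Big)\psi_j,\qquad |g_{12}|<g .
\end{equation}
The potential is
\begin{equation}\label{pot}
U(x)=\epsilon\sum_{z\in\mathbb Z^3}\omega_z\,w(x-z).
\end{equation}
The $L^3$ amplitudes $\omega_z$ are independent, uniform on $[-1,1]$, and continued periodically.
The profile $w$ is smooth and compactly supported, with $\int w=1$.
The power spectrum is $R_k=\epsilon^2|\hat w(k)|^2/3$.
We write $\langle\cdot\rangle$ for the spatial mean and $\mathbb E$ for the disorder average.

By a flow we mean a vortex-free state $\psi_j=\sqrt{\rho_j}\,e^{i({\bf v}_j\cdot x+\theta_j)}$, with $\rho_j>0$ and $\theta_j$ periodic and $\langle\rho_j\rangle=n$.
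The boundary condition is twisted unless ${\bf v}_j\in(2\pi/L)\mathbb Z^3$.
We take ${\bf v}_1={\bf v}=v{\bf e}$, with $|{\bf e}|=1$, and ${\bf v}_2=\pm{\bf v}$.
The upper sign is the case of Ref.~\cite{Src}, and the lower one is counterflow.

Let $u_j={\bf v}_j+\nabla\theta_j$ and $q_j=\nabla\rho_j$.
In these variables the second variation of the energy density is
\begin{equation}\label{Hess}
\sum_j\bigg[\frac{|\delta q_j-q_j\delta\rho_j/\rho_j|^2}{4\rho_j}+\rho_j\Big|\delta u_j+\frac{u_j\delta\rho_j}{\rho_j}\Big|^2\bigg]+\sum_{jl}A_{jl}\,\delta\rho_j\delta\rho_l,
\qquad A_{jl}=g_{jl}-\delta_{jl}\frac{|u_j|^2}{\rho_j},
\end{equation}
where $g_{11}=g_{22}=g$.
We call a flow \emph{subcritical} if the matrix $A$ is positive definite at every point.
For collinear velocities this is the local Landau criterion.

Since $|u|^2/\rho$ is convex, the subcritical flows form a convex set, and the energy is strictly convex on it.
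Hence there is at most one subcritical stationary flow, up to constant phases, and it is energetically stable.
By uniqueness it is symmetric: $\rho_1=\rho_2=\rho$ and $u_1=\pm u_2=u$.
Put
\begin{equation}
G=g+g_{12},\qquad c^2=Gn,\qquad \gamma=(g-|g_{12}|)/G .
\end{equation}
A symmetric flow is subcritical if and only if $|u|^2<\gamma G\rho$ everywhere.
It solves Eq.~(\ref{GP}) when it is a critical point of $\langle F+U\rho\rangle$, where
\begin{equation}\label{F}
F(y)=\frac{|q|^2}{8\rho}+\frac{\rho|u|^2}{2}+\frac{G\rho^2}{2},\qquad y=(\rho,q,u)\in\mathbb R^7 .
\end{equation}

To state the results, fix $0<v<c$.
By Bernoulli's law, the density sound velocity $c(s)$ at local speed $s$ is given by
\begin{equation}
c(s)^2=c^2+\tfrac12(v^2-s^2).
\end{equation}
The flow becomes sonic at $s_S^2=(2c^2+v^2)/3$, and it reaches the Landau limit at $s_L^2=\gamma(2c^2+v^2)/(2+\gamma)$.
Define
\begin{equation}\label{Psi}
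\Psi(s)=\Big(c^2+\frac{v^2}{2}\Big)\ln\frac sv-\frac34(s^2-v^2),\qquad
t=\kappa\,\epsilon\ln\ln L,\qquad \kappa=\frac{4}{9\sqrt3}.
\end{equation}
The function $\Psi$ increases on $[v,s_S]$, and we denote its inverse by $\sigma$.
For $M=v/c<\sqrt\gamma$, set
\begin{equation}\label{tc}
t_c(v)=\Psi(s_L)=c^2\bigg[\frac{2+M^2}{4}\ln\frac{\gamma(2+M^2)}{(2+\gamma)M^2}-\frac{3(\gamma-M^2)}{2(2+\gamma)}\bigg].
\end{equation}

Fix also $s_1\in(v,s_S)$ and $\delta>0$.
Constants $C$, including those in $O(\cdot)$, may depend on $g,g_{12},n,w,v,s_1,\delta$, but never on $\epsilon$ or $L$.
We will prove that for all $\epsilon\le\epsilon_0$ and $L\ge L_0$ the following three statements hold on an event $\mathcal G$ of probability at least $1-2/L$.
The thresholds $\epsilon_0$ and $L_0$ depend on the same parameters as $C$.

\emph{(A) If $t\le\Psi(s_1)$, Eq.~(\ref{GP}) has a symmetric stationary flow with $G\rho=c(|u|)^2+O(\epsilon)$ everywhere and}
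\begin{equation}\label{peak}
\max_x|u(x)|=\sigma(t)+O(\sqrt\epsilon).
\end{equation}

\emph{(B) Let $v^2<\gamma c^2$. If $t\le t_c-\delta$, a subcritical stationary flow exists. If $g_{12}>0$ and $t\ge t_c+\delta$, none exists. In the latter case, if also $t\le\Psi(s_1)$, the flow of (A) is energetically unstable.}

\emph{(C) For the flow of (A), define per component the glassy density $n_G=n-|\langle\sqrt\rho\,e^{i\theta}\rangle|^2$, the current ${\bf J}=\langle\rho u\rangle$ and the energy density $\mathcal E$. Measure $\mathcal E$ and $\mu$ with the constant $\langle U\rangle$ removed from the potential. Then}
\begin{align}
n_G&=n\int_k\frac{R_k}{D_k^2}\Big(\frac14+\frac{v_k^2}{k^2}\Big), &
{\bf J}&=n{\bf v}-n\int_k\frac{R_k}{D_k^2}\,\frac{{\bf k}\,v_k}{k},\label{obs1}\\
\mathcal E&=\frac{n(c^2+v^2)}{2}-\frac n2\int_k\frac{R_k}{D_k}, &
\mu&=c^2+\frac{v^2}{2}+\int_k\frac{R_k}{D_k^2}\Big(\frac{v_k^2}{2}-\frac{k^2}{8}\Big),\label{obs2}
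\end{align}
\emph{where $\int_k=\int d^3k/(2\pi)^3$, $v_k={\bf v}\cdot{\bf k}/k$ and $D_k=c^2+k^2/4-v_k^2$. Each equality holds up to a remainder $X$ with $\mathbb E[|X|1_{\mathcal G}]\le C(\epsilon^3+\epsilon^2L^{-1}\ln L)$.}

Enlarging $s_1$ only strengthens these statements.
When (B) applies we therefore assume that $\Psi(s_1)\ge t_c-\delta$, and that $s_1>s_L$ if $g_{12}>0$.

\medskip

We begin the proof by making the problem convex for every realization of the disorder, a device familiar from subsonic gas dynamics \cite{Shiff}.
The Hessian of $F$ is positive on the open convex set $\mathcal O=\{|u|^2<G\rho\}$.
Let
\begin{equation}
P(u)=\big(c(|u|)^2/G,\;0,\;u\big),\qquad y_0=P({\bf v})=(n,0,{\bf v}).
\end{equation}
Choose $s_2\in(s_1,s_S)$ and a compact convex set $\mathcal K\subset\mathcal O$ whose interior contains $P(u)$ for all $|u|\le s_2$.

When $g_{12}>0$ we can arrange that every subcritical stationary flow takes its values in $\mathcal K$.
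Such a flow obeys
\[
\nabla^2\sqrt\rho=2\big(|u|^2/2+U+G\rho-\mu\big)\sqrt\rho .
\]
At the extrema of $\rho$ this gives $G\rho_{\max}-C\epsilon\le\mu\le\frac32G\rho_{\min}+C\epsilon$.
Since $\rho_{\min}\le n\le\rho_{\max}$, we get $n/2\le\rho\le2n$.
The Laplacian of $\sqrt\rho$ is then bounded, so $|q|\le C_0$ by the interior gradient estimate.
As $\gamma<1$, the set $\{n/2\le\rho\le2n,\ |q|\le C_0,\ |u|^2\le\gamma G\rho\}$ is compact in $\mathcal O$, and we include it in $\mathcal K$.

There is a smooth function $\tilde F$ on $\mathbb R^7$ that equals $F$ on $\mathcal K$ and satisfies $C^{-1}\le D^2\tilde F\le C$ and $|D^3\tilde F|\le C$ (compare Ref.~\cite{Ghomi}).
To construct it, take finitely many closed balls containing $\mathcal K$, with centers $c_i$ and radii $b_i$, whose intersection lies in $\mathcal O$.
Let $\chi$ be a cutoff compactly supported in $\mathcal O$ and equal to one near this intersection.
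Let $\eta$ be smooth and zero on $(-\infty,0]$, with $\eta''>0$ on $(0,\infty)$ and $\eta''=1$ at large argument.
Then $\tilde F=\chi F+K\sum_i\eta(|y-c_i|-b_i)$ has the required properties for large $K$.

From now on $y(x)=(\rho,\nabla\rho,{\bf v}+\nabla\theta)$ is the unique minimizer of $\langle\tilde F(y)+U\rho\rangle$ with $\langle\rho\rangle=n$ and $\langle\theta\rangle=0$.
It is the unique solution of
\begin{equation}\label{EL}
\tilde F_\rho-\nabla\cdot\tilde F_q+U=\mu,\qquad \nabla\cdot\tilde F_u=0 .
\end{equation}
If its values lie in $\mathcal K$, it solves the GPE.
Conversely, any symmetric stationary flow with values in $\mathcal K$ equals $y$.
Subtracting Eq.~(\ref{EL}) for two realizations and testing with the difference gives
\begin{equation}\label{Lip}
\|y(\omega)-y(\omega')\|_{L^2}\le C\|U-U'\|_{L^2}\le C\epsilon\,|\omega-\omega'|,
\end{equation}
with the Euclidean norm on the right.

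Equation (\ref{EL}) can be expanded around any constant state $p\in\mathbb R^7$.
Let $H=D^2\tilde F(p)$ and $N_p(y)=D\tilde F(y)-D\tilde F(p)-H(y-p)$, so that
\begin{equation}\label{N}
N_p(p)=0,\qquad |N_p(y)-N_p(y')|\le C|y-y'|\,(|y-p|+|y'-p|).
\end{equation}
For ${\bf k}\ne0$ the Fourier coefficient of $y$ lies in the span of the orthonormal vectors $(1,i{\bf k},0)/\sqrt{1+k^2}$ and $(0,0,{\bf k}/k)$.
Let $E_k$ be the matrix with these two columns.
Equation (\ref{EL}) is equivalent to the exact identity
\begin{equation}\label{rep}
y-y_0=-T_p\big[U e_\rho+N_p(y)\big],\qquad T_p({\bf k})=E_k(E_k^\dagger HE_k)^{-1}E_k^\dagger ,
\end{equation}
where $e_\rho=(1,0,0)$ and $T_p$ removes the zero mode.
The symbol obeys $|\partial^aT_p|\le C_ak^{-|a|}$ uniformly in $p$.
Thus $T_p$ is bounded on $L^2$, and the gradient of its kernel is $O(|x|^{-4})$ \cite{Stein}.

\medskip

The key estimate says that $y$ changes by only $O(\epsilon)$ on each length scale, although its total range can be of order one.
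Regard all fields as periodic functions on $\mathbb R^3$.
For a ball $B$ of radius $r$, let $\langle\cdot\rangle_B$ be the mean over $B$, and define
\begin{equation}
[y]=\sup_B\frac{\big\langle|y-\langle y\rangle_B|^2\big\rangle_B^{1/2}}{\min(r,1)^{1/3}} .
\end{equation}
We claim that for every realization and every $L$,
\begin{equation}\label{osc}
[y]\le C\epsilon .
\end{equation}

Suppose first that $[y]<\infty$.
The John-Nirenberg inequality \cite{Stein} bounds fourth moments of the oscillation by the supremum of second moments over smaller balls.
Combined with a telescoping sum over concentric balls, it gives
\begin{equation}\label{JN}
\big\langle|y-\langle y\rangle_B|^4\big\rangle_{2^jB}^{1/4}\le C[y]\,(1+j)\min(2^jr,1)^{1/3}.
\end{equation}
Next, split any function $f$ into its parts inside and outside $2B$.
Use the $L^2$ bound on the first part and the kernel bound on the second.
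For any constant $f_0$ this yields
\begin{equation}\label{CZ}
\big\langle|T_pf-\langle T_pf\rangle_B|^2\big\rangle_B^{1/2}\le C\sum_{j\ge1}2^{-j}\big\langle|f-f_0|^2\big\rangle_{2^jB}^{1/2}.
\end{equation}
Apply this to Eq.~(\ref{rep}) with $p=\langle y\rangle_B$.
Since $|U|+|\nabla U|\le C\epsilon$, the potential contributes at most $C\epsilon\min(r,1)^{1/3}$.
By Eqs.~(\ref{N}) and (\ref{JN}), the nonlinear term contributes at most $C[y]^2\min(r,1)^{2/3}\sum_j(1+j)^22^{-j/3}$.
Therefore
\begin{equation}\label{boot}
[y]\le C_1\epsilon+C_1[y]^2 .
\end{equation}

Now replace $U$ by $\lambda U$, with $0\le\lambda\le1$, and let $I$ be the set of $\lambda$ for which $[y]\le2C_1\epsilon$.
This set contains $0$.
It is closed, because $y$ is continuous in $\lambda$ in $L^2$.
At fixed $L$, the seminorm $[\cdot]$ is equivalent to the H\"older $C^{1/3}$ seminorm \cite{GM}.
At $\lambda\in I$ the linearization of Eq.~(\ref{EL}) is a coercive elliptic system with $C^{1/3}$ coefficients.
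By the Lax-Milgram lemma and the Schauder estimates \cite{GM}, it is invertible on fields $y\in C^{1/3}$.
The implicit function theorem then gives $[y]\le3C_1\epsilon$ for nearby $\lambda$.
If $9C_1^2\epsilon\le1$, Eq.~(\ref{boot}) improves this to $2C_1\epsilon$.
So $I$ is also open, and Eq.~(\ref{osc}) follows.

We next introduce coarse-grained fields.
Let $S_r$ be the Fourier multiplier $\hat\varphi(r{\bf k})$, where $\hat\varphi$ is smooth and radial, equals $1$ for $k\le1/2$, and vanishes for $k\ge1$.
For $1\le r\le r'$, Eqs.~(\ref{osc}) and (\ref{JN}) imply
\begin{gather}
|y-S_1y|\le C\epsilon,\qquad |S_ry-S_{r'}y|\le C\epsilon\Big(1+\ln\frac{r'}{r}\Big),\qquad |y(x)-y(x')|\le C\epsilon\ln(2+|x-x'|),\label{sm1}\\
\int\frac{|y(x')-S_ry(x)|^2}{r^3(1+|x-x'|/r)^4}\,d^3x'\le C\epsilon^2 .\label{sm2}
\end{gather}
By Eq.~(\ref{sm2}), $S_rq=\nabla S_r\rho=O(\epsilon)$.
For the same reason, applying $S_r$ to the first of Eqs.~(\ref{EL}) gives $\tilde F_\rho(S_ry)=\mu+O(\epsilon)$.
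For $r>L$ we have $S_ry=y_0$, so $\mu=c^2+v^2/2+O(\epsilon)$.
Now $\tilde F_\rho(P(u))=c^2+v^2/2$ for $|u|\le s_2$, and $\tilde F_{\rho\rho}\ge C^{-1}$.
We obtain Bernoulli's law on every scale $r\ge1$:
\begin{equation}\label{Bern}
S_ry=P(S_ru)+O(\epsilon)\qquad\text{wherever } |S_ru|\le s_2 .
\end{equation}

On scales larger than $r_L=(\ln L)^{1/3}$ the flow is nearly uniform throughout the sample.
We show this by concentration of measure, as is customary in stochastic homogenization \cite{FN}.
For independent uniform variables, a function $Y$ with Lipschitz constant $\Lambda$ satisfies \cite{Ledoux}
\begin{equation}\label{conc}
\mathbb P(|Y-\mathbb EY|>a)\le2e^{-a^2/(C\Lambda^2)},\qquad {\rm Var}\,Y\le C\,\mathbb E|\nabla_\omega Y|^2,
\end{equation}
whatever the number of variables.

The field $\mathbb Ey$ is $\mathbb Z^3$-periodic with mean $y_0$, so $\mathbb ES_ry=y_0$ for $r\ge1$.
On fields of zero mean, the kernel of $S_r$ has $L^2$ norm at most $Cr^{-3/2}$.
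By Eq.~(\ref{Lip}), $S_ry(x)$ therefore has Lipschitz constant $C\epsilon r^{-3/2}$.
Take $r=r_L$, let $a$ be a large multiple of $\epsilon$, and sum Eq.~(\ref{conc}) over the $L^3$ lattice sites.
Equation (\ref{sm2}) extends the bound to the points between them.
With probability at least $1-1/L$,
\begin{equation}\label{large}
\max_x|S_{r_L}y(x)-y_0|\le C\epsilon .
\end{equation}

\medskip

It remains to follow the flow from the scale $r_L$ down to the scale $1$.
We do so in steps of logarithmic width $\ell=\ln(r'/r)\le\epsilon^{-1/2}$, with $r\ge1$.
Fix $x$, and suppose that $\bar u=S_{r'}u(x)$ has modulus $s\le s_2$.
We claim that
\begin{equation}\label{step}
S_ru(x)=\bar u+\epsilon\sum_{r<|x-z|\le r'}\omega_z\,\Omega_{\bar u}(x-z)+O(\epsilon).
\end{equation}
Here
\begin{equation}\label{Om}
\Omega_{\bar u}=-\nabla(\bar u\cdot\nabla)\frac{1}{4\pi c(s)^2\sqrt{x_\parallel^2+\beta^2x_\perp^2}},\qquad \beta^2=1-\frac{s^2}{c(s)^2},
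\end{equation}
and $x_\parallel$ is the coordinate along $\bar u$.
Away from the origin, $\Omega_{\bar u}$ is the kernel of the symbol
\[
m({\bf k})=\frac{{\bf k}({\bf k}\cdot\bar u)}{c(s)^2k^2-({\bf k}\cdot\bar u)^2}.
\]
It is homogeneous of degree $-3$ and smooth in $\bar u$.

To prove Eq.~(\ref{step}), apply $S_r-S_{r'}=\int_r^{r'}Q_b\,db/b$, where $Q_b=-b\,\partial_bS_b$, to Eq.~(\ref{rep}) with $p=P(\bar u)$.
The symbol of $Q_bT_p$ is smooth and supported in $1/2\le bk\le1$.
Its kernel therefore has zero integral and is bounded by $Cb^{-3}(1+|x|/b)^{-4}$.
We may thus subtract the constant $N_p(S_by(x))$ from $N_p(y)$.
Equations (\ref{sm1}) and (\ref{Bern}) give $|S_by(x)-p|\le C\epsilon(1+\ell)$.
Then Eqs.~(\ref{N}) and (\ref{sm2}) give $|Q_bT_pN_p(y)(x)|\le C\epsilon^2(1+\ell)$.
The whole nonlinear contribution is at most $C\epsilon^2\ell(1+\ell)\le C\epsilon$.

For the linear contribution, the equations linearized at $P(\bar u)$ give
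\begin{equation}\label{lin}
\frac{\delta\rho_k}{\rho}=-\frac{U_k}{c(s)^2+k^2/4-({\bf k}\cdot\bar u)^2/k^2},\qquad
\delta u_k=-\frac{{\bf k}({\bf k}\cdot\bar u)}{k^2}\,\frac{\delta\rho_k}{\rho},
\end{equation}
which is the response found in Ref.~\cite{HU}.
The contribution is thus $\epsilon\sum_z\omega_zW(x-z)$, with $\hat W=[\hat\varphi(r{\bf k})-\hat\varphi(r'{\bf k})](m+m_1)$.
The correction $m_1$ comes from $\hat w-1$ and from the term $k^2/4$.
It obeys $|\partial^am_1|\le C_ak^{1-|a|}$ for $k\le1$.
The kernel of $Q_bm_1$ then has absolute lattice sum $O(1/b)$, whose integral against $db/b$ is $O(1)$.

The kernel of $\hat\varphi\,m$ is bounded, and it differs from $\Omega_{\bar u}$ by a rapidly decaying function for $|x|>1$.
By scaling, the kernel of $\hat\varphi(r{\bf k})m$ differs from $1_{|x|>r}\Omega_{\bar u}$ by at most $Cr^{-3}(1+|x|/r)^{-4}$.
This too has lattice sum $O(1)$, and the same holds for $r'$.
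Equation (\ref{step}) is proved.

The largest possible gain in one step is governed by the angular integral of $|\Omega_\parallel|$, where $\Omega_\parallel$ is the component along $\bar u$.
Let $\xi$ be the cosine of the polar angle.
On the unit sphere, Eq.~(\ref{Om}) gives
\begin{equation}
\Omega_\parallel=\frac{s}{4\pi c(s)^2}\,\frac{\beta^2(1-\xi^2)-2\xi^2}{[\xi^2+\beta^2(1-\xi^2)]^{5/2}}
=\frac{s}{4\pi c(s)^2}\,\frac{d}{d\xi}\,\frac{\xi(1-\xi^2)}{[\xi^2+\beta^2(1-\xi^2)]^{3/2}} .
\end{equation}
The sign changes at $\xi^2=\beta^2/(2+\beta^2)$, where the last fraction has modulus $2/(3\sqrt3\beta^2)$.
Hence
\begin{equation}\label{ang}
\int_{S^2}|\Omega_\parallel|=3\kappa f(s),\qquad f(s)=\frac{s}{c(s)^2-s^2}=\frac{1}{\Psi'(s)} .
\end{equation}

The transverse part of ${\rm sgn}(\Omega_\parallel)\,\Omega_{\bar u}$ integrates to zero by axial symmetry.
Replacing a lattice sum by an integral costs $O(1/b)$ in a dyadic shell of radius $b$.
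This includes the $O(b^2)$ sites near the cone $\Omega_\parallel=0$ and near the boundaries of the shell.
Therefore
\begin{equation}\label{sum}
\sum_{r<|x-z|\le r'}{\rm sgn}(\Omega_\parallel)\,\Omega_{\bar u}=3\kappa\ell f(s)\,\frac{\bar u}{s}+O(1).
\end{equation}

We can now bound the speed from above.
Assume Eq.~(\ref{large}) and $t\le\Psi(s_1)$, and fix any $x$.
Let $r_i=r_Le^{-i\ell}$ with $\ell=\epsilon^{-1/2}$, shortening the last step so that it ends at $r=1$.
A step has length $h=3\kappa\epsilon\ell$ in the variable $3\kappa\epsilon\ln(r_L/r)$, and the total length is exactly $t$.

Put $a_i=|S_{r_i}u(x)|$.
The second term $d$ on the right of Eq.~(\ref{step}) satisfies $|d|\le Cha_i$.
Moreover $|\bar u+d|\le a_i+d_\parallel+|d|^2/(2a_i)$ when $a_i>0$.
Since $|\omega_z|\le1$ and $h^2=O(\epsilon)$, Eq.~(\ref{sum}) gives
\begin{equation}
a_{i+1}\le a_i+hf(a_i)+C\epsilon,\qquad a_0\le v+C\epsilon .
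\end{equation}
This is the Euler scheme for $\sigma'=f(\sigma)$, $\sigma(0)=v$, with an error $O(\epsilon)$ in each of $O(\epsilon^{-1/2})$ steps.
The function $f$ is increasing and Lipschitz on $[0,s_2]$.
The discrete Gronwall inequality shows that $a_i$ exceeds the corresponding value of $\sigma$ by at most $C\sqrt\epsilon$.
In particular $a_i<s_2$, so that each step is justified by induction.

With Eqs.~(\ref{sm1}) and (\ref{Bern}) we conclude that, at every point,
\begin{equation}\label{upper}
|u|\le\sigma(t)+C\sqrt\epsilon,\qquad y=P(u)+O(\epsilon).
\end{equation}
Thus $y$ takes its values in $\mathcal K$ and solves the GPE.

The bound is attained in a funnel.
Here $t$ is arbitrary.
We claim that, with probability at least $1-2/L$, Eq.~(\ref{large}) holds and every $s\in[v,s_1]$ with $\Psi(s)\le t$ is realized at some point $x_s$:
\begin{equation}\label{lower}
|y(x_s)-P(s{\bf e})|\le C\sqrt\epsilon .
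\end{equation}
Let $r_0=r_L/(3\ln^{1/3}\epsilon^{-1})$.
If $r_0<1$, then $t=O(\epsilon\ln\ln\epsilon^{-1})$, and Eqs.~(\ref{sm1}) and (\ref{large}) give Eq.~(\ref{lower}) at any point.

Otherwise, take radii $r_i=r_0e^{-i\ell}$ and speeds $\sigma_i=\sigma(ih)$.
Stop before $r_i$ falls below $1$ or $ih$ exceeds $\Psi(s_1)$.
Call a lattice site $x$ the center of a funnel if
\begin{equation}
\big|\omega_z-{\rm sgn}\,[{\bf e}\cdot\Omega_{\sigma_i{\bf e}}(x-z)]\big|\le\sqrt\epsilon
\qquad\text{for all $i$ and all } r_{i+1}<|x-z|\le r_i ,
\end{equation}
with ${\rm sgn}\,0=1$.
Such a configuration is attractive in a double cone along the flow and repulsive outside it.
It constrains at most $27r_0^3$ amplitudes, each with probability $\sqrt\epsilon/2\ge\epsilon$.
Its probability is therefore at least $\epsilon^{27r_0^3}=1/L$.
The sample contains at least $L^3/(C\ln L)$ disjoint balls of radius $r_0$ centered at lattice sites.
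The probability that none of them is a funnel is at most $\exp[-L^2/(C\ln L)]\le1/L$.
We define $\mathcal G$ as the event that Eq.~(\ref{large}) holds and, when $r_0\ge1$, a funnel exists.

At the center $x$ of a funnel, put $\Delta_i=|S_{r_i}u(x)-\sigma_i{\bf e}|$.
Equations (\ref{sm1}) and (\ref{large}) give $\Delta_0\le C\epsilon\ln\ln\epsilon^{-1}$.
In Eq.~(\ref{step}), replacing $\bar u$ by $\sigma_i{\bf e}$ inside $\Omega$ costs $Ch\Delta_i$.
Replacing $\omega_z$ by the prescribed sign costs $Ch\sqrt\epsilon=O(\epsilon)$.
Equation (\ref{sum}) then gives
\[
\Delta_{i+1}\le(1+Ch)\Delta_i+C\epsilon ,
\]
so that $\Delta_i\le C\sqrt\epsilon$ for all $i$.
Since $3\kappa\epsilon\ln r_0=t-O(\epsilon\ln\ln\epsilon^{-1})$, every admissible $s$ lies within $C\sqrt\epsilon$ of some $\sigma_i$.
By Eq.~(\ref{Bern}), $S_{r_i}y(x)$ is within $C\sqrt\epsilon$ of $P(s{\bf e})$.
By Eq.~(\ref{sm2}), the same is true of $y$ at some point.
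This proves Eq.~(\ref{lower}), and together with Eq.~(\ref{upper}) it proves (A).

\medskip

We turn to (B).
If $t\le t_c-\delta$, then $\sigma(t)$ stays below $s_L$ by a fixed amount, and Eq.~(\ref{upper}) shows that the flow is subcritical.
Now let $g_{12}>0$ and $t\ge t_c+\delta$.
Fix $s\in(s_L,s_1]$ with $\Psi(s)\le t_c+\delta$.
By Eq.~(\ref{lower}), $y$ violates $|u|^2<\gamma G\rho$ at $x_s$.
A subcritical stationary flow would take its values in $\mathcal K$ and would equal $y$, so none exists.

If also $t\le\Psi(s_1)$, then $y$ solves the GPE, and we exhibit a direction in which the energy decreases.
Around the uniform state $P(s{\bf e})$, take
\[
\delta\theta_1=\mp\delta\theta_2=b,\qquad \delta\rho_1=-\delta\rho_2=a=-(\rho/s)\,\partial_\parallel b ,
\]
with $b$ smooth and compactly supported.
This variation conserves both particle numbers.
The integral of Eq.~(\ref{Hess}) becomes
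\begin{equation}
2\int\bigg[\frac{|\nabla a|^2}{4\rho}+\rho|\nabla_\perp b|^2-\Big(\frac{s^2}{\rho}-g+g_{12}\Big)a^2\bigg].
\end{equation}
The coefficient in parentheses is positive because $s>s_L$.
For $b=b_0(x_\parallel/\lambda,x_\perp/\lambda^2)$ with a fixed large $\lambda$, the last term dominates and the integral is negative.
Center $b$ at $x_s$.
On its support, Eqs.~(\ref{sm1}) and (\ref{lower}) give $y=P(s{\bf e})+O(\sqrt\epsilon)$.
The second variation around the true flow is therefore negative for small $\epsilon$, and (B) is proved.

For $g_{12}\le0$ the Landau limit coincides with the sonic point, where the equations lose convexity.
In this case we obtain a weaker converse.
For fixed $\eta>0$ and small $\epsilon$, the same argument with $1-\eta$ in place of $\gamma$ excludes subcritical flows with $|u|^2\le(1-\eta)G\rho$ when $t\ge t_c$.

Statement (B) determines the critical velocity.
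Differentiating Eq.~(\ref{tc}) and using $\ln X\le X-1$ gives
\[
\frac{dt_c}{dM^2}\le-\frac{c^2(1-M^2)}{(2+\gamma)M^2}<0 .
\]
Thus $t_c$ decreases from $\infty$ to $0$ as $v$ increases from $0$ to $\sqrt\gamma\,c$.
For $0<g_{12}<g$, and in the limit $\epsilon\to0$, $L\to\infty$ at fixed $\epsilon\ln\ln L$, the critical velocity of subcritical flow is the unique root of
\begin{equation}\label{vc}
t_c(v_c)=\frac{4}{9\sqrt3}\,\epsilon\ln\ln L .
\end{equation}
It equals the spin sound velocity $\sqrt\gamma\,c$ when the right side vanishes.
When the right side is large,
\begin{equation}\label{vc2}
v_c\simeq c\,\sqrt{\frac{2\gamma}{2+\gamma}}\;e^{-3\gamma/(4+2\gamma)}\,(\ln L)^{-\kappa\epsilon/c^2}.
\end{equation}
The limits of weak disorder and infinite volume therefore do not commute.
For each fixed $v\in(0,\sqrt\gamma\,c)$ and all sufficiently small $\epsilon$, the probability that a subcritical stationary flow exists tends to zero as $L\to\infty$.

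\medskip

Funnels are too rare to affect spatial averages, and this is the content of (C).
Let $y^{(1)}=-T_{y_0}[Ue_\rho]$, which is given by Eq.~(\ref{lin}) with $\bar u={\bf v}$.
Equation (\ref{JN}) on the scale $L$, followed by Eq.~(\ref{rep}) with $p=y_0$, gives for every realization
\begin{equation}\label{Lp}
\langle|y-y_0|^4\rangle^{1/4}\le C\epsilon,\qquad \langle|y-y_0-y^{(1)}|^2\rangle^{1/2}\le C\epsilon^2 .
\end{equation}
On $\mathcal G$ we expand $\langle F+U\rho\rangle$, $\langle\rho u\rangle$ and $\langle F_\rho\rangle$ around $y_0$.
The terms linear in $y-y_0$ with constant coefficients average to zero.
Up to $O(\epsilon^3)$ we find
\begin{equation}\label{quad}
\mathcal E=F(y_0)+\tfrac12\langle U\rho^{(1)}\rangle,\qquad
{\bf J}=n{\bf v}+\langle\rho^{(1)}u^{(1)}\rangle,\qquad
\mu=c^2+\frac{v^2}{2}+\Big\langle\frac{|u^{(1)}|^2}{2}-\frac{|q^{(1)}|^2}{8n^2}\Big\rangle .
\end{equation}

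The glassy density also requires control of the phase itself.
We show that
\begin{equation}\label{phase}
\mathbb E\langle\theta^4\rangle\le C\epsilon^4,\qquad \mathbb E\langle(\theta-\theta^{(1)})^2\rangle\le C\epsilon^4 .
\end{equation}
The phase is obtained from $u-{\bf v}$ by the multiplier $-i{\bf k}/k^2$.
Its high-frequency part, obtained with $1-S_1$, has an integrable kernel, so Eq.~(\ref{Lp}) suffices there.
The low-frequency part has a kernel bounded in $L^2$ uniformly in $L$, because $L^{-3}\sum_{0<k\le1}k^{-2}\le C$ in three dimensions.
Hence $S_1\theta(x)$ has Lipschitz constant $C\epsilon$ in $\omega$.
Its expectation vanishes, since $\mathbb E\theta$ is $\mathbb Z^3$-periodic with zero mean.
Equation (\ref{conc}) gives the first bound.

For the second bound, Eq.~(\ref{rep}) gives $Y=S_1(\theta-\theta^{(1)})=\Theta*N_{y_0}(y)$, with $\|\Theta\|_{L^2}\le C$.
Again $\mathbb EY=0$.
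By Eqs.~(\ref{Lip}) and (\ref{N}),
\begin{equation}
|\nabla_\omega Y(x)|^2\le C\epsilon^2\int|\Theta(x-x')|^2\,|y(x')-y_0|^2\,d^3x' .
\end{equation}
The spatial mean of the right side is $O(\epsilon^4)$.
The variance bound in Eq.~(\ref{conc}) completes the proof of Eq.~(\ref{phase}).

Now $n_G/n$ is the spatial variance of $\Phi=\sqrt{\rho/n}\,e^{i\theta}$.
On $\mathcal K$ we have
\[
\Big|\Phi-1-\frac{\rho-n}{2n}-i\theta\Big|\le C\big[(\rho-n)^2+\theta^2\big].
\]
Equations (\ref{Lp}) and (\ref{phase}) therefore give
\begin{equation}\label{quad2}
\frac{n_G}{n}=\Big\langle\frac{(\rho^{(1)})^2}{4n^2}+(\theta^{(1)})^2\Big\rangle ,
\end{equation}
with a remainder of mean absolute value $O(\epsilon^3)$ on $\mathcal G$.

Each average in Eqs.~(\ref{quad}) and (\ref{quad2}) is a translation-invariant quadratic form in $\omega$.
Its eigenvalues are at most $C\epsilon^2L^{-3}k^{-2}$ for nonzero ${\bf k}$ in the Brillouin zone, and at most $C\epsilon^2L^{-3}$ at ${\bf k}=0$.
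Its variance is bounded by a constant times the sum of their squares, which is $O(\epsilon^4L^{-2})$.
By Eq.~(\ref{lin}), its expectation is the Riemann sum of the corresponding integral in Eqs.~(\ref{obs1}) and (\ref{obs2}).
The integrands are $O(\epsilon^2k^{-2})$ near the origin, with gradients $O(\epsilon^2k^{-3})$, and they decay rapidly at infinity.
The sums thus differ from the integrals by $O(\epsilon^2L^{-1}\ln L)$.
This proves (C).

\medskip

For comparison with Ref.~\cite{Src}, we evaluate the integrals for short-range disorder.
When the healing length is much larger than the range of $w$, we may put $R_k=R_0=\epsilon^2/3$ in them.
With $a^2=c^2-v^2\xi^2$, the radial integrals are
\[
\int_0^\infty\frac{k^2\,dk}{D_k^2}=\frac{2\pi}{a},\qquad \int_0^\infty\frac{dk}{D_k^2}=\frac{\pi}{2a^3},\qquad
\int_0^\infty\Big(\frac{k^2}{D_k}-4\Big)dk=-4\pi a .
\]
In the first of Eqs.~(\ref{obs1}) the density and phase parts combine into $(nR_0/4\pi)\int_0^1c^2a^{-3}d\xi$.
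The angular integrals are elementary, and we find
\begin{align}
n_G&=\frac{nR_0}{4\pi\sqrt{c^2-v^2}},\label{nG}\\
{\bf J}&=n{\bf v}\bigg[1-\frac{R_0}{2\pi c}\,\frac{\arcsin M-M\sqrt{1-M^2}}{M^3}\bigg],\\
\Delta\mathcal E&=\frac{nR_0c}{2\pi}\bigg[\sqrt{1-M^2}+\frac{\arcsin M}{M}\bigg],\qquad
\Delta\mu=\frac{R_0c}{2\pi}\bigg[\sqrt{1-M^2}+\frac{2\arcsin M}{M}\bigg].
\end{align}
In the disorder corrections $\Delta\mathcal E$ and $\Delta\mu$ we have subtracted the single-particle shift $-2\int_kR_k/k^2$ per atom, which is independent of $n$ and $v$.
As $v\to0$ we recover the Huang-Meng density and the normal density $4n_G/3$ \cite{HM,GPS}.

Equation (\ref{nG}) increases with $v$ and has no linear term.
Reference \cite{Src} found instead a factor $1-2v/(\pi c_\pm)$, with $c_\pm$ the two sound velocities.
The difference arises because the Doppler term was placed there inside the Bogoliubov square root and taken positive for all modes.
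By Galilean invariance, the clean spectrum for ${\bf v}_1={\bf v}_2$ is $\varepsilon_\pm(k)+{\bf k}\cdot{\bf v}$, with amplitudes independent of ${\bf v}$.
The clean quantum depletion and Lee-Huang-Yang term therefore do not depend on the common velocity.
Moreover, a potential common to both species drives only the density channel, so the spin channel does not contribute to $n_G$.

The existence of the flow and the error bounds extend to asymmetric mixtures.
Take arbitrary masses $m_j$, densities $n_j$, velocities ${\bf v}_j$ and profiles $w_j$, such that $g_{jl}-\delta_{jl}m_jv_j^2/n_j$ is positive definite.
The two-component energy density is then strictly convex on a small ball $\mathcal K\subset\mathbb R^{14}$ around the uniform state $y_0$.
The proofs of Eqs.~(\ref{osc}), (\ref{sm1}), (\ref{large}), (\ref{Lp}) and (\ref{phase}) use only this convexity, with $E_k$ now having four columns.
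They give $\max|y-y_0|\le C(\epsilon+t)$ with probability at least $1-1/L$.
Hence a subcritical stationary flow exists on this event whenever $\epsilon$ and $t$ are below fixed positive constants.

The linear response is now $\delta\rho_k=-\mathcal D^{-1}U_k$, where $U_k$ is the vector of the two potentials and
\begin{equation}
\mathcal D_{jl}=g_{jl}+\frac{\delta_{jl}}{n_j}\bigg[\frac{k^2}{4m_j}-\frac{m_j({\bf v}_j\cdot{\bf k})^2}{k^2}\bigg].
\end{equation}
With the same remainder as in (C), the glassy densities and the total energy shift are
\begin{equation}
n_{Gj}=\frac{\epsilon^2}{3n_j}\int_k\bigg[\frac14+\frac{m_j^2({\bf v}_j\cdot{\bf k})^2}{k^4}\bigg]\big|(\mathcal D^{-1}\hat w)_j\big|^2,\qquad
\Delta\mathcal E_{\rm tot}=-\frac{\epsilon^2}{6}\int_k\hat w^\dagger\mathcal D^{-1}\hat w .
\end{equation}

In conclusion, we have determined the range of existence of subcritical flow for a repulsive symmetric Bose mixture in weak bounded disorder.
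Its boundary is Eq.~(\ref{vc}).
Inside this range the glassy fraction, the current and the EoS are given by Eqs.~(\ref{obs1}) and (\ref{obs2}) with controlled errors.
Since a finite reduction of $v_c$ requires a size doubly exponential in $1/\epsilon$, Eq.~(\ref{vc2}) is an asymptotic law rather than a prediction for present experiments.
All results are at the Gross-Pitaevskii level, and the error bounds concern the potential (\ref{pot}) rather than strict white noise.
We have not excluded states with pinned vortices or locally supercritical regions, and $\epsilon_0$ depends on $v$.
The question of Ref.~\cite{HU} is thus answered for subcritical flows in the limit of weak disorder, and it remains open for these more general states.

\end{document}
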